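\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A Short Proof of the Approximation Rate for Neural Networks\\ with General Activation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Siegel and Xu that two-layer neural networks with a polynomially decaying activation function approximate the Barron space $\B^{m+1}$ at the rate $n^{-1/2}$ in $H^m$. The bias of each neuron is drawn from one fixed distribution, independently of its weight, and the variance is bounded by a change of variables. This also lowers the smoothness required of the target function. A second, independent argument gives the same rate for every non-constant activation function in $W^{m,\infty}$, which proves a conjecture of the same authors. Finally, we recover and sharpen their improved rate for smoother functions.
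\end{abstract}

\section{Introduction}
Neural networks can approximate certain functions of many variables at a rate which does not depend on the number of variables. The basic case is that of two-layer networks with activation function $\sigma$ and $n$ hidden neurons,
\begin{equation}
 \Sigma_d^n(\sigma)=\Big\{\sum_{j=1}^n\beta_j\sigma(\omega_j\cdot x+b_j):\ \omega_j\in\R^d,\ b_j,\beta_j\in\R\Big\}.
\end{equation}
The error is measured on a bounded domain $\Omega\subset\R^d$. The target is taken from the Barron space $\B^s$ of real-valued functions of the form
\begin{equation}\label{barron}
 f(x)=\int_{\R^d}e^{i\omega\cdot x}\hat f(\omega)\,d\omega,\qquad
 \|f\|_{\B^s}=\int_{\R^d}(1+|\omega|)^s|\hat f(\omega)|\,d\omega<\infty.
\end{equation}

The rate $n^{-1/2}$ was obtained for the cosine in \cite{jones} and for sigmoidal activation functions in \cite{barron}. Sobolev norms were treated in \cite{hornik}. The main theorem of Siegel and Xu \cite[Theorem 2]{sx} gives this rate in $H^m(\Omega)$ for $f\in\B^{m+1}$, provided that $\sigma\neq0$ and its first $m$ derivatives are $O((1+|t|)^{-p})$ for some $p>1$.

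Their proof writes $f$ as an integral of neurons and samples from it by Maurey's method \cite{pisier}. The difficulty is that the coefficient of $\sigma(\omega\cdot x+b)$ in this integral does not decay in $b$. To deal with this, they construct an envelope $h(b,\omega)$ which dominates the neuron and its derivatives on all of $\Omega$. They then integrate the envelope, build from it a joint distribution of $\omega$ and $b$, and bound the renormalized neurons uniformly in $W^{m,\infty}(\Omega)$. This is the simplest earlier proof that we know of. The approach has since been adapted to weighted Sobolev norms in \cite{ad} and to metaplectic networks in \cite{acc}.

In this work, we show that the envelope and the steps built on it can be omitted. We keep the integral representation used in \cite{sx}, which goes back to \cite{irie}, and we keep Maurey's method. But we draw $b$ independently of $\omega$, with density proportional to $(1+|b|)^{-p}$, and estimate the variance at each fixed $x$, where $\omega\cdot x$ is just a shift of the variable of integration. The only real estimate left is the single line \eqref{key}. The resulting Theorem \ref{main} is also stronger than the original, since it applies to $\B^s$ for every $s>m+\frac12$.

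Independent heavy-tailed biases are familiar from random feature models \cite{gonon}. The closest use is in \cite{xlh}, where the same representation is sampled from a product distribution, for a compactly supported $\sigma$ and under a smoothness assumption which grows with $d$. Also related is the result of \cite{ad} on unbounded domains, which requires $s>m+1$. The index $m+\frac12$ was known for powers of the rectified linear unit and, when $m=0$, for sigmoidal functions; see \cite{sx-high,liao}.

We also consider activation functions without decay. For bounded $\sigma$ satisfying a condition on $\hat\sigma$, the rate $n^{-1/4}$ is proved in \cite[Theorem 4]{sx}, and the rate $n^{-1/2}$ is conjectured in the conclusion of that paper. The question is taken up in \cite{lu} for complex exponentials. Theorem \ref{no-decay} proves the conjecture, with no condition on $\hat\sigma$. It rests on the ridgelet formula of \cite{murata,candes,sonoda}. That formula is applied to $f$ itself in \cite{neufeld}, which leads to a different norm on $f$. We apply it only to one bump function of one variable. The device of writing one activation function as an integral of another is used in \cite{heeringa}.

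The remaining sections are arranged as follows. Section 2 fixes notation and proves the sampling lemma. Section 3 completes the proof of the main theorem. The two sections after it are not needed for that proof: Section 4 removes the decay condition, and Section 5 sharpens the stratified sampling estimate \cite[Theorem 5]{sx}. We close with some open questions.

\section{Preliminaries}
Throughout, $m\ge0$ is an integer, $\|u\|^2_{H^m(\Omega)}=\sum_{|\alpha|\le m}\|D^\alpha u\|_{L^2(\Omega)}^2$, and $R=\diam(\Omega)$. Translating $\Omega$ and $f$ together changes neither $|\hat f|$ nor the approximation error, so we assume that $0\in\Omega$. Then $|x|\le R$ on $\Omega$.

We write $S(t)=\max_{0\le k\le m}|\sigma^{(k)}(t)|$. The chain rule and the inequality $\sum_{|\alpha|\le m}|\omega^\alpha|^2\le(1+|\omega|)^{2m}$ give, for $\omega\ne0$,
\begin{equation}\label{chain}
 \|\sigma(\omega\cdot x+b)\|_{H^m(\Omega)}^2\le(1+|\omega|)^{2m}\int_\Omega S(\omega\cdot x+b)^2\,dx.
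\end{equation}

We use Maurey's argument in the following standard form (compare \cite{barron,kainen,xu}).

\begin{lemma}\label{sampling}
Suppose that $f(x)=\int G_\theta(x)\,d\theta$ for a.e.\ $x\in\Omega$, where $G$ is measurable in $(\theta,x)$ and $G_\theta\in\Sigma_d^\ell(\sigma)\cap H^m(\Omega)$ for a.e.\ $\theta$. Let $w\ge0$ be an integrable function such that $G_\theta=0$ wherever $w(\theta)=0$, and suppose that
\begin{equation}
 V=\int_{w>0}\frac{\|G_\theta\|_{H^m(\Omega)}^2}{w(\theta)}\,d\theta<\infty.
\end{equation}
Then $f\in H^m(\Omega)$ and
\begin{equation}
 \inf_{f_n\in\Sigma_d^{\ell n}(\sigma)}\|f-f_n\|_{H^m(\Omega)}\le\big(V\|w\|_{L^1}\big)^{\frac12}n^{-\frac12}.
\end{equation}
For the choice $w(\theta)=\|G_\theta\|_{H^m(\Omega)}$, the right side is $n^{-\frac12}\int\|G_\theta\|_{H^m(\Omega)}\,d\theta$.
\end{lemma}
\begin{proof}
We may assume that $\|w\|_{L^1}=1$. Draw $\theta$ with density $w$ and put $X=G_\theta/w(\theta)$. Then $\mathbb{E}\|X\|_{H^m(\Omega)}^2=V$, so $X$ has a mean in the separable Hilbert space $H^m(\Omega)$. By Fubini's theorem this mean is $f$. For independent copies $X_1,\dots,X_n$ of $X$ the cross terms vanish, and
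\begin{equation}
 \mathbb{E}\Big\|f-\frac1n\sum_{j=1}^nX_j\Big\|^2_{H^m(\Omega)}=\frac1n\,\mathbb{E}\|f-X\|_{H^m(\Omega)}^2\le\frac Vn.
\end{equation}
Hence some realization has squared error at most $V/n$.
\end{proof}

\section{Convergence Rates under Polynomial Decay}
We now prove the main theorem. Its first assertion is \cite[Theorem 2]{sx}.

\begin{theorem}\label{main}
Suppose that $\sigma\in W^{m,\infty}(\R)$ is non-zero and that, for some $p>1$,
\begin{equation}\label{decay}
 |\sigma^{(k)}(t)|\le C_p(1+|t|)^{-p},\qquad 0\le k\le m.
\end{equation}
Then for every bounded domain $\Omega\subset\R^d$, every $f\in\B^{m+1}$ and every $n\ge1$,
\begin{equation}
 \inf_{f_n\in\Sigma_d^n(\sigma)}\|f-f_n\|_{H^m(\Omega)}\le|\Omega|^{\frac12}C(p,m,\diam(\Omega),\sigma)\,n^{-\frac12}\|f\|_{\B^{m+1}}.
\end{equation}
If $p\le2$, the same holds with $\B^{m+p/2}$ in place of $\B^{m+1}$.
\end{theorem}

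Let us first indicate why a fixed distribution of the bias suffices. Drawing $b$ with density proportional to $(1+|b|)^{-p}$ produces the random variable $(1+|b|)^p\sigma(\omega\cdot x+b)$. Its supremum is of order $(1+|\omega\cdot x|)^p$, so a uniform bound would cost $p>1$ derivatives of $f$, which is too many. Its root mean square is only of order $(1+|\omega\cdot x|)^{p/2}$.

\begin{proof}
Condition \eqref{decay} remains true when $p$ is lowered. We may therefore assume that $p\le2$, and it suffices to prove the bound for $f\in\B^s$ with $s=m+p/2\le m+1$.

Since $0\ne\sigma\in L^1(\R)$, its Fourier transform is continuous and is non-zero at some $a\ne0$. Replacing $\sigma$ by $\sigma(\cdot/a)$ changes $C_p$ but not $\Sigma_d^n(\sigma)$, so we may assume that $c=\int\sigma(t)e^{-it}dt\ne0$. The substitution $t=\omega\cdot x+b$ gives $\int\sigma(\omega\cdot x+b)e^{-ib}db=ce^{i\omega\cdot x}$. Inserting this in \eqref{barron} and taking real parts, we obtain the absolutely convergent integral
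\begin{equation}
 f(x)=\int_{\R^d}\int_\R G_{\omega,b}(x)\,db\,d\omega,\qquad
 G_{\omega,b}(x)=\re\big(c^{-1}e^{-ib}\hat f(\omega)\big)\,\sigma(\omega\cdot x+b).
\end{equation}
We apply Lemma \ref{sampling} with $\ell=1$ and the product weight
\begin{equation}
 w(\omega,b)=(1+|\omega|)^s|\hat f(\omega)|\cdot(1+|b|)^{-p},\qquad \|w\|_{L^1}=\frac{2}{p-1}\|f\|_{\B^s}.
\end{equation}
The same substitution, the inequality $1+|b|\le(1+|\omega\cdot x|)(1+|t|)$, and \eqref{decay} give
\begin{equation}\label{key}
 \int_\R(1+|b|)^pS(\omega\cdot x+b)^2\,db\le(1+|\omega\cdot x|)^p\int_\R(1+|t|)^pS(t)^2\,dt\le\frac{2C_p^2}{p-1}(1+|\omega\cdot x|)^p.
\end{equation}
On $\Omega$ we have $1+|\omega\cdot x|\le(1+R)(1+|\omega|)$. Since $2m-s+p=s$, it follows from \eqref{chain} and \eqref{key} that
\begin{equation}\label{variance}
\begin{split}
 V&\le\frac{2C_p^2}{(p-1)|c|^2}\int_{\R^d}(1+|\omega|)^{2m-s}|\hat f(\omega)|\int_\Omega(1+|\omega\cdot x|)^p\,dx\,d\omega\\
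 &\le\frac{2C_p^2(1+R)^p}{(p-1)|c|^2}\,|\Omega|\,\|f\|_{\B^s}.
\end{split}
\end{equation}
Lemma \ref{sampling} now gives the theorem, with $C=2C_p(1+R)^{p/2}/((p-1)|c|)$.
\end{proof}

We note that the diameter enters only through the inner integral in \eqref{variance}. On the cube $\Omega=(-\frac12,\frac12)^d$ we have $\int_\Omega(\omega\cdot x)^2dx=|\omega|^2/12$, so for $p\le2$ that integral is at most $(1+|\omega|)^p$. The constant for the unit cube is therefore independent of $d$, although its diameter is $\sqrt d$.

As observed in \cite[Corollary 1]{sx}, it is enough that some $\nu\in\Sigma_1^{n_0}(\sigma)$ satisfy the hypotheses, because $\Sigma_d^n(\nu)\subset\Sigma_d^{nn_0}(\sigma)$. This applies equally to the two theorems below.

\section{Removing the Decay Condition}
If $\sigma$ had compact support, only a bounded interval of biases would matter for each $\omega$. In this section we reduce the general case to that one, by writing a bump function as an integral of neurons. The following lemma is the one-dimensional ridgelet formula \cite{murata,candes,sonoda}. We include its proof.

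\begin{lemma}\label{bump}
Let $\sigma\in L^q(\R)$, $1\le q\le\infty$, be non-constant, and let $g$ be a Schwartz function on $\R$. Then there is a Schwartz function $K$ on $\R^2$ such that
\begin{equation}
 g(t)=\int_{\R^2}K(\lambda,b)\,\sigma(\lambda t+b)\,d\lambda\,db\qquad\text{for all }t\in\R.
\end{equation}
\end{lemma}
\begin{proof}
A tempered distribution whose Fourier transform is supported in $\{0\}$ is a polynomial \cite[Section 6.3]{strichartz}, and $\sigma$ is not a polynomial. Hence there is a $\rho\in C_c^\infty(\R\setminus\{0\})$ such that $\phi(u)=\int\rho(\xi)e^{-i\xi u}d\xi$ satisfies $\int\sigma\phi=1$. With $\hat g$ normalized as in \eqref{barron}, put
\begin{equation}
 K(\lambda,b)=\int_\R|\xi|\rho(\xi)\hat g(\lambda\xi)e^{-i\xi b}\,d\xi.
\end{equation}
On the support of $\rho$, $|\xi|$ is bounded above and away from zero. So $|\xi|\rho(\xi)\hat g(\lambda\xi)$ is a Schwartz function of $(\lambda,\xi)$, and its partial Fourier transform $K$ is a Schwartz function too. By Fourier inversion,
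\begin{equation}
 \int_\R K(\lambda,u-\lambda t)\,d\lambda=\int_\R\rho(\xi)e^{-i\xi u}\int_\R\hat g(\lambda\xi)e^{i\lambda\xi t}|\xi|\,d\lambda\,d\xi=\phi(u)g(t).
\end{equation}
Multiply by $\sigma(u)$, integrate in $u$, and substitute $u=\lambda t+b$. Fubini's theorem applies because $K(\lambda,u-\lambda t)$ is a Schwartz function of $(\lambda,u)$.
\end{proof}

\begin{theorem}\label{no-decay}
Let $2\le q\le\infty$ and let $\sigma\in W^{m,q}(\R)$ be non-constant. Then for every bounded domain $\Omega\subset\R^d$, every $f\in\B^{m+1-1/q}$ and every $n\ge1$,
\begin{equation}
 \inf_{f_n\in\Sigma_d^n(\sigma)}\|f-f_n\|_{H^m(\Omega)}\le|\Omega|^{\frac12}C(q,m,\diam(\Omega),\sigma)\,n^{-\frac12}\|f\|_{\B^{m+1-1/q}}.
\end{equation}
\end{theorem}

The case $q=\infty$ is the main theorem without its decay hypothesis. For $m=0$ it covers every bounded non-constant $\sigma$, and so proves the conjecture of \cite{sx}. The case $q=2$ extends Theorem \ref{main} to the endpoint $\B^{m+1/2}$.

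\begin{proof}
Fix a smooth function $g$ supported in $[-1,1]$ with $\int g(t)e^{-it}dt=1$, and let $K$ be given by Lemma \ref{bump}. Put $L=L(\omega)=1+R|\omega|$. For $x\in\Omega$ we have $g(\omega\cdot x+\tau)=0$ when $|\tau|>L$, so
\begin{equation}
 e^{i\omega\cdot x}=\int_{-L}^Lg(\omega\cdot x+\tau)e^{-i\tau}\,d\tau.
\end{equation}
We insert this in \eqref{barron} and expand $g$ by Lemma \ref{bump}. With $\theta=(\omega,\tau,\lambda,b)$, the result is
\begin{equation}\label{representation}
 f(x)=\int_{|\tau|\le L(\omega)}G_\theta(x)\,d\theta,\qquad
 G_\theta(x)=\re\big(\hat f(\omega)e^{-i\tau}K(\lambda,b)\big)\,\sigma(\lambda\omega\cdot x+\lambda\tau+b).
\end{equation}
This is at first an iterated integral. The bound \eqref{mass} below shows that it converges absolutely for a.e.\ $x\in\Omega$.

For $\lambda\ne0$ and any $y\in\R$, H\"older's inequality gives $\int_{-L}^LS(\lambda\tau+y)^2d\tau\le(2L)^{1-2/q}|\lambda|^{-2/q}\|S\|_{L^q}^2$. By the Cauchy--Schwarz inequality in $\tau$ and \eqref{chain},
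\begin{equation}
 \int_{-L}^L\|\sigma(\lambda\omega\cdot x+\lambda\tau+b)\|_{H^m(\Omega)}\,d\tau\le|\Omega|^{\frac12}(1+|\lambda\omega|)^m(2L)^{1-\frac1q}|\lambda|^{-\frac1q}\|S\|_{L^q}.
\end{equation}
Since $1+|\lambda\omega|\le(1+|\lambda|)(1+|\omega|)$ and $L\le(1+R)(1+|\omega|)$, we get
\begin{equation}\label{mass}
 \int\|G_\theta\|_{H^m(\Omega)}\,d\theta\le2(1+R)|\Omega|^{\frac12}\|S\|_{L^q}\|f\|_{\B^{m+1-1/q}}\int_{\R^2}|K(\lambda,b)|\frac{(1+|\lambda|)^m}{|\lambda|^{1/q}}\,d\lambda\,db.
\end{equation}
The last integral is finite because $K$ is a Schwartz function and $1/q<1$. Lemma \ref{sampling} with $w(\theta)=\|G_\theta\|_{H^m(\Omega)}$ completes the proof.
\end{proof}

\section{An Improved Estimate by Rounding the Parameters}
The representation \eqref{representation} also gives a short route to faster rates for smoother functions. We round each neuron to one of $n$ fixed neurons and sample only the rounding error. This is a variant of the idea of Makovoz \cite{makovoz}; see also \cite{klusowski,sx-sharp}.

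\begin{theorem}\label{improved}
Let $\epsilon>0$ and let $\sigma\in W^{m+1,\infty}(\R)$ be non-constant. Then for every bounded domain $\Omega\subset\R^d$, every $f\in\B^{m+1+\epsilon}$ and every $n\ge1$,
\begin{equation}
 \inf_{f_n\in\Sigma_d^n(\sigma)}\|f-f_n\|_{H^m(\Omega)}\le|\Omega|^{\frac12}C(\epsilon,m,\diam(\Omega),\sigma)\,n^{-\frac12-\frac{\epsilon}{(1+\epsilon)(d+1)}}\|f\|_{\B^{m+1+\epsilon}},
\end{equation}
where the constant is non-decreasing in $\epsilon$.
\end{theorem}

In \cite[Theorem 5]{sx}, condition \eqref{decay} is assumed for $k\le m+1$, and the gain in the exponent is $t/((2+t)(d+1))$ with $t=\min(p-1,\epsilon)$. Applying Theorem \ref{improved} with $t$ in place of $\epsilon$ recovers that result with a larger gain.\footnote{It is asserted in \cite[Example 2]{lu} that the exponent of \cite[Theorem 5]{sx} cannot be improved. The lower bound derived there for the error tends to infinity with $n$, which is impossible since $0\in\Sigma_d^n(\sigma)$.}

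\begin{proof}
The constants implied by $\lesssim$ depend only on $\epsilon$, $m$, $R$ and $\sigma$. For $z=(v,u)\in\R^d\times\R$, let $N_z(x)=(1+|v|)^{-m}\sigma(v\cdot x+u)$. We first check that
\begin{equation}\label{lipschitz}
 \|N_z-N_{z'}\|_{H^m(\Omega)}\lesssim|\Omega|^{\frac12}\min(1,|z-z'|).
\end{equation}
We have $D^\alpha N_z(x)=P_\alpha(v)\,\sigma^{(|\alpha|)}(v\cdot x+u)$ with $P_\alpha(v)=(1+|v|)^{-m}v^\alpha$. The second factor is bounded and Lipschitz in $z$, uniformly for $x\in\Omega$ and $|\alpha|\le m$. The numbers $P_\alpha(v)$ are distinct coordinates of $E(v)^{\otimes m}$, where $E(v)=(1,v)/(1+|v|)$ is a $2$-Lipschitz map into the unit ball of $\R^{d+1}$. Hence the vector $(P_\alpha(v))_{|\alpha|\le m}$ has Euclidean norm at most $1$ and is $2m$-Lipschitz in $v$. This proves \eqref{lipschitz}.

Next we write \eqref{representation} as $f=\int A(\theta)N_z\,d\theta$, where $z=(\lambda\omega,\lambda\tau+b)$, $A$ is real, and $|A(\theta)|\le(1+|\lambda\omega|)^m|\hat f(\omega)||K(\lambda,b)|$. For $|\tau|\le L$ we have $1+|z|\le(1+R)(1+|\omega|)(1+|\lambda|+|b|)$, and therefore
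\begin{equation}\label{moment}
 \int|A(\theta)|(1+|z|)^\epsilon\,d\theta\le2(1+R)^{1+\epsilon}\|f\|_{\B^{m+1+\epsilon}}\int_{\R^2}|K(\lambda,b)|(1+|\lambda|+|b|)^{m+\epsilon}\,d\lambda\,db.
\end{equation}
This is the only step in which the constant depends on $\epsilon$.

Put $T=n^{1/((1+\epsilon)(d+1))}$. By comparison of volumes, the unit ball of $\R^{d+1}$ is covered by at most $\max(1,(3/\delta)^{d+1})$ balls of radius $\delta$. So there is a set of at most $n$ points which comes within $3Tn^{-1/(d+1)}=3T^{-\epsilon}$ of every $z$ with $|z|\le T$. For any $z$, let $z^*$ be the nearest of these points, with ties broken in a fixed order. Considering the cases $|z|\le T$ and $|z|>T$, we see that
\begin{equation}\label{rounding}
 \min(1,|z-z^*|)\le3T^{-\epsilon}(1+|z|)^\epsilon.
\end{equation}
Now split
\begin{equation}
 f=\int A(\theta)N_{z^*}\,d\theta+\int A(\theta)(N_z-N_{z^*})\,d\theta.
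\end{equation}
The first term lies in $\Sigma_d^n(\sigma)$. To the second we apply Lemma \ref{sampling} with $\ell=2$. By \eqref{lipschitz}, \eqref{rounding} and \eqref{moment},
\begin{equation}
\begin{split}
 \inf_{f_n\in\Sigma_d^{3n}(\sigma)}\|f-f_n\|_{H^m(\Omega)}&\le n^{-\frac12}\int|A(\theta)|\,\|N_z-N_{z^*}\|_{H^m(\Omega)}\,d\theta\\
 &\lesssim|\Omega|^{\frac12}n^{-\frac12}T^{-\epsilon}\|f\|_{\B^{m+1+\epsilon}}.
\end{split}
\end{equation}
Replacing $n$ by $\lfloor n/3\rfloor$ proves the theorem for $n\ge3$. For $n\le2$ it follows from Theorem \ref{no-decay} with $q=\infty$.
\end{proof}

\section{Conclusion}
We have shown that the approximation theorem of Siegel and Xu follows from sampling weights and biases independently and bounding the variance by a change of variables. We have also shown that the decay of the activation function is needed neither for the rate $n^{-1/2}$ nor for the improved rate under extra smoothness.

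Two questions remain. We do not know whether the index $m+1-1/q$ in Theorem \ref{no-decay} is optimal for the class $W^{m,q}(\R)$ as a whole. It is not optimal for every member, since $\B^m$ suffices for periodic activation functions \cite[Theorem 3]{sx}. We have also not determined the best exponent in Theorem \ref{improved}.

\begin{thebibliography}{99}
\small

\bibitem{acc} A.~Abdeljawad, M.~Carioni, E.~Cordero. Approximation rates for metaplectic neural networks. arXiv:2608.08872 (2026).

\bibitem{ad} A.~Abdeljawad, T.~Dittrich. Weighted Sobolev approximation rates for neural networks on unbounded domains. arXiv:2411.04108 (2024).

\bibitem{barron} A.~R.~Barron. Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Trans. Inform. Theory} 39 (1993), 930--945.

\bibitem{candes} E.~J.~Cand\`es. Harmonic analysis of neural networks. \emph{Appl. Comput. Harmon. Anal.} 6 (1999), 197--218.

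\bibitem{gonon} L.~Gonon. Random feature neural networks learn Black--Scholes type PDEs without curse of dimensionality. \emph{J. Mach. Learn. Res.} 24 (2023).

\bibitem{heeringa} T.~J.~Heeringa, L.~Spek, F.~Schwenninger, C.~Brune. Embeddings between Barron spaces with higher order activation functions. arXiv:2305.15839 (2023).

\bibitem{hornik} K.~Hornik, M.~Stinchcombe, H.~White, P.~Auer. Degree of approximation results for feedforward networks approximating unknown mappings and their derivatives. \emph{Neural Comput.} 6 (1994), 1262--1275.

\bibitem{irie} B.~Irie, S.~Miyake. Capabilities of three-layered perceptrons. \emph{Proc. IEEE Int. Conf. Neural Networks} (1988), 641--648.

\bibitem{jones} L.~K.~Jones. A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training. \emph{Ann. Statist.} 20 (1992), 608--613.

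\bibitem{kainen} P.~C.~Kainen, V.~K\r{u}rkov\'a. An integral upper bound for neural network approximation. \emph{Neural Comput.} 21 (2009), 2970--2989.

\bibitem{klusowski} J.~M.~Klusowski, A.~R.~Barron. Approximation by combinations of ReLU and squared ReLU ridge functions with $\ell^1$ and $\ell^0$ controls. \emph{IEEE Trans. Inform. Theory} 64 (2018), 7649--7656.

\bibitem{liao} Y.~Liao, P.~Ming. Spectral Barron space for deep neural network approximation. arXiv:2309.00788 (2023).

\bibitem{lu} J.~Lu, X.~Huang. Approximation rates of shallow neural networks: Barron spaces, activation functions and optimality analysis. arXiv:2510.18388 (2025).

\bibitem{makovoz} Y.~Makovoz. Random approximants and neural networks. \emph{J. Approx. Theory} 85 (1996), 98--109.

\bibitem{murata} N.~Murata. An integral representation of functions using three-layered networks and their approximation bounds. \emph{Neural Networks} 9 (1996), 947--956.

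\bibitem{neufeld} A.~Neufeld, P.~Schmocker. Universal approximation results for neural networks with non-polynomial activation function over non-compact domains. arXiv:2410.14759 (2024).

\bibitem{pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle} (1980--1981), expos\'e 5.

\bibitem{sx} J.~W.~Siegel, J.~Xu. Approximation rates for neural networks with general activation functions. \emph{Neural Networks} 128 (2020), 313--321. arXiv:1904.02311.

\bibitem{sx-high} J.~W.~Siegel, J.~Xu. High-order approximation rates for shallow neural networks with cosine and ReLU$^k$ activation functions. \emph{Appl. Comput. Harmon. Anal.} 58 (2022), 1--26.

\bibitem{sx-sharp} J.~W.~Siegel, J.~Xu. Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks. \emph{Found. Comput. Math.} 24 (2024), 481--537.

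\bibitem{sonoda} S.~Sonoda, N.~Murata. Neural network with unbounded activation functions is universal approximator. \emph{Appl. Comput. Harmon. Anal.} 43 (2017), 233--268.

\bibitem{strichartz} R.~S.~Strichartz. \emph{A Guide to Distribution Theory and Fourier Transforms}. World Scientific (2003).

\bibitem{xu} J.~Xu. Finite neuron method and convergence analysis. \emph{Commun. Comput. Phys.} 28 (2020), 1707--1745.

\bibitem{xlh} X.~Xu, Y.~Li, Z.~Huang. A priori estimation of the approximation, optimization and generalization errors of random neural networks for solving partial differential equations. arXiv:2406.03080 (2024).

\end{thebibliography}
\end{document}
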